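\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\n}{\nabla}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{ath}{Theorem}[section]
\newtheorem{elem}[ath]{Lemma}
\theoremstyle{definition}
\newtheorem{ede}[ath]{Definition}
\newtheorem{ex}[ath]{Example}

\title[Irreducibility of tame locally metric connections]{A short proof of the irreducibility of tame locally metric connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belgun and Moroianu proved that a tame locally metric connection which preserves a conformal structure on a compact manifold is flat, globally metric, or irreducible. We give a short proof of this theorem, using only the Hopf--Rinow theorem, the curvature identities and the Jacobi equation. In the reducible case, one flat triangle shows that a certain finite supremum of curvature times squared life-time is at least a constant $>1$ times itself, so that it vanishes.
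\end{abstract}

\maketitle

\section{Introduction}

A torsion-free connection $D$ on a connected manifold $M$ is called {\em locally metric} if its restricted holonomy group $\Hol_0(D)$ is compact. The locally metric connections which preserve a conformal structure $c$ are the {\em closed Weyl connections} of $(M,c)$. Such a connection is {\em exact} if it is the Levi-Civita connection of a metric in $c$.

The basic non-exact examples are the quotients of Riemannian cones over compact manifolds by a dilation. By a theorem of Gallot \cite{gal}, they are flat or irreducible. Belgun and Moroianu \cite{bm} conjectured the same alternative for all closed non-exact Weyl connections on compact manifolds, and proved it under the following condition on geodesics.

\begin{ede}[{\cite[Definition 3.2]{bm}}]\label{tame}
The {\em life-time} $\LL(X)\in(0,\infty]$ of a tangent vector $X$ is the supremum of the $t>0$ for which $\exp^D(tX)$ is defined. Given a Riemannian metric $h$ on $M$, put
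$$\mu^h(x):=\sup\big(\{0\}\cup\{\LL(X)\ |\ X\in T_xM,\ |X|_h=1,\ \LL(X)<\infty\}\big).$$
The connection $D$ is {\em tame} if $\mu^h$ is locally bounded.
\end{ede}

Since $\LL(sX)=\LL(X)/s$ for $s>0$, tameness does not depend on $h$. The purpose of this note is a short proof of their theorem:

\begin{ath}[Belgun--Moroianu]\label{main}
Let $(M,c)$ be a compact connected conformal manifold, and let $D$ be a tame, closed, non-exact Weyl connection on it. If $\Hol_0(D)$ acts reducibly, then $D$ is flat.
\end{ath}

This is Theorem 4.1 in \cite{bm}. It contains Theorem 1.4 there, because a subspace invariant under the full holonomy group is also invariant under $\Hol_0(D)$.

The original proof first shows that a suitable cover of $M$ is completed by a single point. It then constructs complete leaves of the two parallel foliations, shows that their universal covers are isometric, and finds a strict homothety between two of them by a packing argument.

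Matveev and Nikolayevsky later showed that the conjecture fails without tameness \cite{mn1}, and that in every real-analytic counterexample the universal cover splits off a Euclidean factor \cite{mn2}. Kourganoff \cite{k} removed the analyticity assumption by studying foliations with a transverse similarity structure, and observed that his splitting theorem implies Theorem \ref{main}. Flamencourt and Zeghib \cite{fz} gave another proof of the splitting theorem, based on Haefliger structures. These results describe the non-tame case as well, about which the present note proves nothing. As a route to Theorem \ref{main}, however, they require an equicontinuity theorem for foliations and a global de Rham decomposition for an incomplete metric.

Our argument runs as follows. On the universal cover, $D$ is the Levi-Civita connection of an incomplete metric $g$, and we write $\mu=\mu^g$. If the tangent bundle has a parallel splitting $V_1\oplus V_2$, the curvature splits as $R_1+R_2$, and $|R_2|$ is constant in the directions of $V_1$. By compactness and tameness, $\mu^2|R_2|$ is bounded. On the other hand, an incomplete geodesic can be lengthened by a fixed factor by sliding its initial point along $V_1$. Hence the supremum of $\mu^2|R_2|$ is zero, and the same holds for $R_1$. No metric completion, de Rham theorem (local or global), or information on the completeness of leaves is needed.

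Two ingredients come from earlier work. The tilting of an incomplete geodesic inside a flat triangle is due to Belgun and Moroianu \cite[Lemma 4.3 and proof of Proposition 4.5]{bm}, who iterate it to produce complete leaves. We use a single step, and prove it directly in Lemma \ref{tilt}. The idea of forcing the curvature of a factor to vanish by comparing it with the distance to the metric boundary appears in Matveev and Nikolayevsky \cite[Proposition 1]{mn2}, who build on Fried \cite{f}. The scaling of the curvature is also central in \cite{k}. What appears to be new is the use of the supremum of $\mu^2|R_2|$, which replaces all the global constructions.

\section{Tame connections on the universal cover}\label{s2}

Let $(N,g)$ be a connected Riemannian manifold with Levi-Civita connection $\n$ and curvature $R$. We write $\mu:=\mu^g$ for the function of Definition \ref{tame} associated with $\n$, and set
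$$\delta(x):=\inf\{\LL(X)\ |\ X\in T_xN,\ |X|=1\}.$$
Thus $\exp_xX$ is defined whenever $|X|<\delta(x)$. The domain of $\exp$ is an open neighborhood of the zero section, so $1/\delta$ is locally bounded.

By an {\em incomplete geodesic of length $\ell$} we mean a unit speed geodesic $\gamma:[0,\ell)\to N$, with $\ell<\infty$, which does not extend to $t=\ell$. It satisfies
\begin{equation}\label{life}
\delta(\gamma(t))\le \ell-t\le\mu(\gamma(t)),\qquad\forall\ t\in[0,\ell).
\end{equation}
If $g$ is incomplete, then by the Hopf--Rinow theorem such a geodesic starts at every point. In this case $\delta$ is finite and $0<\delta\le\mu$.

The next lemma is the only place where the compactness of $M$ is used.

\begin{elem}\label{cover}
Let $D$ be a tame, closed, non-exact Weyl connection on a compact connected conformal manifold $(M,c)$, and let $\pi:N\to M$ be the universal cover. Then $\pi^*D$ is the Levi-Civita connection of an incomplete metric $g$ for which $\mu/\delta$ and $\delta^2|R|$ are bounded.
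\end{elem}

\begin{proof}
The holonomy group of $\pi^*D$ is $\Hol_0(D)$. It is a compact group of linear similarities, hence consists of isometries. So $\pi^*c$ contains a parallel metric $g$. For each deck transformation $f$, the metric $f^*g$ is parallel and conformal to $g$, whence $f^*g=\rho(f)^2g$ for a constant $\rho(f)>0$. Since $D$ is not exact, $g$ does not descend to $M$, so $\rho(f)<1$ for some $f$. This $f$ is a contraction without fixed points, and therefore $g$ is incomplete.

Choose $h\in c$ and write $g=\varphi^2\pi^*h$ with $\varphi>0$. Then $\mu=\varphi\cdot(\mu^h\circ\pi)$ is locally bounded, by tameness. Consequently $\mu/\delta$ and $\delta^2|R|\le\mu^2|R|$ are locally bounded. Both are invariant under deck transformations, because
$$\delta\circ f=\rho(f)\,\delta,\qquad \mu\circ f=\rho(f)\,\mu,\qquad |R|\circ f=\rho(f)^{-2}|R|.$$
They thus descend to locally bounded functions on the compact manifold $M$, and are bounded.
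\end{proof}

\section{Tame manifolds with reducible holonomy}\label{s3}

By Lemma \ref{cover}, Theorem \ref{main} follows from a Riemannian statement in which no group appears.

\begin{ath}\label{riem}
Let $(N,g)$ be a connected incomplete Riemannian manifold on which $\mu/\delta$ and $\delta^2|R|$ are bounded. If the holonomy of $g$ is reducible, then $g$ is flat.
\end{ath}

\begin{proof}
Write $TN=V_1\oplus V_2$, where $V_1$ and $V_2$ are non-zero, orthogonal, parallel subbundles. Let $X_i$ denote the component in $V_i$ of a vector $X$, and put $R_i(X,Y):=R(X_i,Y_i)$. We first recall a standard fact.

\begin{elem}\label{curv}
We have $R(V_1,V_2)=0$, so that $R=R_1+R_2$. Moreover, $|R_2|$ is constant along every curve tangent to $V_1$.
\end{elem}

\begin{proof}
The curvature endomorphisms preserve $V_1$, so
$$g(R(X_1,Y_2)Z,W)=g(R(Z,W)X_1,Y_2)=0.$$
This is the first claim. As the splitting is parallel, it also gives $(\n_WR)(V_1,V_2)=0$ for all $W$. For $Z\in V_1$, the second Bianchi identity then yields
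$$(\n_ZR_2)(X,Y)=(\n_ZR)(X_2,Y_2)=-(\n_{X_2}R)(Y_2,Z)-(\n_{Y_2}R)(Z,X_2)=0.\qedhere$$
\end{proof}

Since $\mu/\delta$ is bounded, we can fix $\kappa>0$ such that $\kappa\mu<\delta$ on $N$.

\begin{elem}\label{tilt}
Let $\gamma$ be an incomplete geodesic of length $\ell$ starting at $x$. Then $x$ is joined by a curve tangent to $V_1$ to a point $y$ with $\mu(y)^2\ge(1+\kappa^2)\,\ell^2$.
\end{elem}

\begin{proof}
The components of $\dot\gamma$ in $V_1$ and $V_2$ are parallel along $\gamma$. We can therefore write
$$\dot\gamma=-aE+Z,$$
where $a\ge0$ is constant, $E\in V_1$ and $Z\in V_2$ are parallel along $\gamma$, and $|E|=1$. (If $\dot\gamma\in V_2$, take $a=0$ and any parallel unit field $E$ in $V_1$.) By \eqref{life} we have $\kappa(\ell-t)\le\kappa\mu(\gamma(t))<\delta(\gamma(t))$. Hence the map
$$F(s,t):=\exp_{\gamma(t)}\big(sE(t)\big)$$
is defined and smooth on the triangle $0\le t<\ell$, $0\le s\le\kappa(\ell-t)$.

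We claim that $S:=\partial_sF$ and $T:=\partial_tF$ are parallel along $F$. The curves $s\mapsto F(s,t)$ are geodesics tangent to $V_1$, so $\n_sS=0$ and $S\in V_1$. Extend $Z$ by parallel transport along them. The field $-aS+Z$ is parallel along each of these geodesics, and it is a Jacobi field because $R(S,Z)=0$ by Lemma \ref{curv}. The field $T$ is also a Jacobi field, and at $s=0$ it satisfies $T=-aS+Z$ and $\n_sT=\n_tE=0$. Thus $T=-aS+Z$ everywhere. It follows that $\n_tS=\n_sT=0$ and $R(S,T)=0$, and so
$$\n_s\n_tT=\n_t\n_sT+R(S,T)T=0.$$
Since $\n_tT=\n_t\dot\gamma=0$ at $s=0$, we get $\n_tT=0$ everywhere, which proves the claim.

The side $\sigma(t):=F(\kappa(\ell-t),t)$, $t\in[0,\ell)$, of the triangle has velocity $T-\kappa S$. By the claim it is a geodesic, and
$$|\dot\sigma|^2=|-(a+\kappa)S+Z|^2=1+2a\kappa+\kappa^2\ge1+\kappa^2.$$
Suppose that $\sigma$ extends to $t=\ell$. The distance from $\gamma(t)$ to $\sigma(t)$ is at most $\kappa(\ell-t)$, so $\gamma(t)\to\sigma(\ell)$ as $t\to\ell$. But $\delta(\gamma(t))\to0$ by \eqref{life}, which contradicts the local boundedness of $1/\delta$ at $\sigma(\ell)$. Hence $\sigma$, reparametrized by arc-length, is an incomplete geodesic of length at least $\sqrt{1+\kappa^2}\,\ell$. Its initial point $y:=\sigma(0)$ is joined to $x$ by the curve $s\mapsto F(s,0)$, which is tangent to $V_1$.
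\end{proof}

We can now finish the proof of Theorem \ref{riem}. Since $\mu^2|R_2|\le\kappa^{-2}\delta^2|R|$, the number
$$A:=\sup_N\ \mu^2|R_2|$$
is finite. Take an incomplete geodesic of length $\ell$ starting at a point $x$, and let $y$ be given by Lemma \ref{tilt}. By Lemma \ref{curv} we have $|R_2|(x)=|R_2|(y)$, so
$$(1+\kappa^2)\,\ell^2\,|R_2|(x)\le\mu(y)^2\,|R_2|(y)\le A.$$
Taking the supremum over all incomplete geodesics starting at $x$, and then over $x$, we obtain $(1+\kappa^2)A\le A$. Thus $A=0$, and $R_2=0$ because $\mu>0$ everywhere. Exchanging $V_1$ and $V_2$ gives $R_1=0$, so $R=0$. This proves Theorem \ref{riem}, and with it Theorem \ref{main}.
\end{proof}

\section{Examples}

The first example places Gallot's theorem in the setting of Theorem \ref{riem}. The other two show that neither of the two bounds can be dropped.

\begin{ex}
On the cone $(\R^*_+\times B,\ dr^2+r^2g_B)$ over a compact connected manifold $B$, the incomplete geodesics are the rays running into the apex. So $\delta=\mu=r$, and $r^2|R|$ is a continuous function on $B$. By Theorem \ref{riem}, the cone is flat or irreducible.
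\end{ex}

\begin{ex}
The universal cover of the counterexample in \cite{mn1} is the half-space $z>0$ in $\R^3$, with the reducible non-flat metric $dx^2+z^4dy^2+dz^2$. Here $\delta=z$ and $\delta^2|R|$ is constant. However $\mu=\infty$, since the straight lines in a half-plane $y=\mathrm{const}$ are geodesics, and they can take an arbitrarily long time to reach $z=0$.
\end{ex}

\begin{ex}
Remove a point $p$ from the product $\mathbb{H}^2\times\R$ of the hyperbolic plane with a line. Every other point is joined to $p$ by a unique geodesic, so $\delta$ and $\mu$ both equal the distance to $p$. The metric is reducible and not flat, and $\delta^2|R|$ is unbounded.
\end{ex}

\end{document}
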